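\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
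\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Periodic algebras of period four and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly symmetric algebras with non-singular Cartan matrix whose
simple modules have period dividing $4$, with no restriction on the
representation type. We prove that such an algebra has only finitely many
bricks, and that their dimension vectors are the positive roots of a
crystallographic arrangement. From four simple modules on, this arrangement is
a restriction of a Coxeter arrangement of type $\bA$, $\bD$ or $\bE$. The roots
determine the Gabriel quiver up to loops, and the Cartan matrix up to positive
multiplicities. Every finite-dimensional Jacobian algebra with symmetric quiver
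belongs to this class. In positive characteristic, the symmetric algebras in
the class are periodic as bimodules.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $K$ is an algebraically closed field of any characteristic.
Algebras are basic and finite-dimensional over $K$, and modules are
finite-dimensional right modules.

Blocks of group algebras with generalized quaternion defect groups have four
notable properties. They are symmetric, they are tame, their simple modules
have period $4$, and their Cartan matrices are non-singular. Erdmann's algebras
of quaternion type \cite{E3} were modelled on these properties, and they have
at most three simple modules \cite{E0}. Dropping the condition on the Cartan
matrix leads to a much larger class. It contains the weighted surface algebras
of Erdmann and Skowro\'nski \cite{ESk-gen}, apart from four exceptions, and its
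classification is pursued in \cite{ESk-GQT,EHS,Sk}. Tameness is essential in
that work, since quivers and relations are restricted by excluding wild
configurations.

In this paper we keep the condition on the Cartan matrix and drop tameness.
Many new examples then appear, with arbitrarily many simple modules. They come
from cluster tilting objects for hypersurface singularities \cite{BIKR}, and in
particular from the contraction algebras of threefold flops. By work of Wemyss
\cite{We} and August \cite{Au}, the tilting theory of a contraction algebra is
governed by a restriction of a Coxeter arrangement of type $\bA$, $\bD$ or
$\bE$. This arrangement is supplied by the geometry, namely by the Kleinian
singularity on a general hyperplane section. Our main result is that, from four
simple modules on, the same structure is forced by periodicity and the
condition on the Cartan matrix, over any algebraically closed field.

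\medskip

Let $A$ be an algebra with simple modules $S_1,\dots,S_n$, their projective
covers $P_1,\dots,P_n$ and their injective envelopes $I_1,\dots,I_n$. It is
\emph{weakly symmetric} if $P_i\cong I_i$ for all $i$. The Cartan matrix is
$C_A=([P_i:S_j])$. The Gabriel quiver $Q_A$ has $a_{ij}=\dim\Ext^1_A(S_i,S_j)$
arrows from $i$ to $j$, and we call it \emph{symmetric} if $a_{ij}=a_{ji}$ for
all $i,j$. We write $\Omega$ for the syzygy operator. The algebra $A$ is
\emph{periodic} if $\Omega^d_{A^e}(A)\cong A$ as bimodules for some $d\ge1$.
A \emph{brick} is a module with endomorphism algebra $K$. For modules $M,N$ we
put
\[
 \langle M,N\rangle=\dim\Hom_A(M,N)-\dim\Ext^1_A(M,N),
\]
and we say that $A$ is \emph{balanced} if
$\langle M,S\rangle=\langle S,M\rangle$ for every module $M$ and every simple
module $S$.

\begin{theorem}\label{th:main1}
Let $A$ be a connected algebra which is not simple. The following statements
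are equivalent:
\begin{enumerate}[(i)]
\item $A$ is weakly symmetric, $\Omega^4(S_i)\cong S_i$ for all $i$, and $C_A$
is non-singular.
\item $A$ is weakly symmetric, $\Omega^4(S_i)\cong S_i$ for all $i$, and $Q_A$
is symmetric.
\item $A$ is weakly symmetric, $\Omega^4(S_i)\cong S_i$ for all $i$, and $A$
has only finitely many isomorphism classes of bricks.
\item $A$ is balanced.
\end{enumerate}
\end{theorem}

The second theorem describes these algebras in terms of root systems. The
$g$-vector fan and crystallographic arrangements are recalled in
Sections~\ref{sec:torsion} and~\ref{sec:roots}.

\begin{theorem}\label{th:main2}
Let $A$ be an algebra as in Theorem~\ref{th:main1}, and let
$R_+\subset\bZ^n$ be the set of dimension vectors of its bricks, written as
columns.
\begin{enumerate}[(i)]
\item The hyperplanes $\beta^\perp$, $\beta\in R_+$, form an irreducible
crystallographic arrangement with positive roots $R_+$. Its closed chambers are
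the maximal cones of the $g$-vector fan of $A$.
\item There are integers $d_\beta\geq1$ such that
\[
 C_A=\sum_{\beta\in R_+}d_\beta\,\beta\beta^{t}.
\]
In particular, $C_A$ is positive definite.
\item If $n\geq4$, the arrangement is a restriction of a Coxeter arrangement of
type $\bA$, $\bD$ or $\bE$.
\item Let $\Delta$ be the graph on $\{1,\dots,n\}$ in which $i\neq j$ are
joined if $\udim(S_i\oplus S_j)\in R_+$. Then $Q_A$ is the double of $\Delta$,
with at most three loops added at each vertex. If $n\geq9$, then $\Delta$ is
the Dynkin graph $\bA_n$, or $\bD_n$, or $\bD_n$ with its two short arms joined
by an edge.
\end{enumerate}
\end{theorem}

Condition (iv) of Theorem~\ref{th:main1} mentions neither periodicity nor
self-injectivity, so it can be used to establish both.

\begin{theorem}\label{th:main3}
Let $A$ be an algebra with symmetric Gabriel quiver. Then $A$ is balanced in
each of the following cases:
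\begin{enumerate}[(i)]
\item $A$ is the endomorphism algebra of a cluster tilting object in a
Hom-finite $2$-Calabi--Yau triangulated category. This holds for every
finite-dimensional Jacobian algebra.
\item $A=\La/\La e\La$, where $e$ is an idempotent of a connected weakly
symmetric algebra $\La$ with $\Omega^4(S)\cong S$ for all simple modules $S$.
\end{enumerate}
\end{theorem}

Thus a connected finite-dimensional Jacobian algebra with symmetric quiver and
at least one arrow is weakly symmetric, has simple modules of period dividing
$4$, and has a root system. In (ii) the Cartan matrix of $\La$ may be singular.
Hence Theorem~\ref{th:main2} describes the connected symmetric full subquivers
of the Gabriel quiver of every weakly symmetric algebra of period $4$.

The periodicity conjecture predicted that an algebra is periodic if its simple
modules are. Enomoto \cite{En} has found a counterexample, whose simple modules
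have period $4$. Part (ii) of our last theorem is a positive result in this
period.

\begin{theorem}\label{th:main4}
Let $A$ be a symmetric algebra as in Theorem~\ref{th:main1}.
\begin{enumerate}[(i)]
\item $A$ is tilting-discrete. Every algebra derived equivalent to $A$ is
balanced, and its arrangement is linearly isomorphic to that of $A$.
\item If $K$ has positive characteristic, then $A$ is a periodic algebra.
\end{enumerate}
\end{theorem}

We now indicate the closest earlier work. For algebras of quaternion type,
finiteness of the number of bricks and tilting-discreteness were obtained in
\cite{EJR}, starting from Erdmann's list. For contraction algebras, the
arrangement and tilting-discreteness are in \cite{We,Au}, and
Theorem~\ref{th:main2}(ii) is an analogue of Toda's dimension formula
\cite{To}. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{th:main1} is a
known observation, and the identity behind it is the starting point of
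\cite{Sk}. Proposition~\ref{prop:form} is the counterpart for periodic algebras
of a theorem of Palu \cite{Pa}. Balanced algebras satisfy the identity
\eqref{eq:Esym} below, and so are related to the $E$-symmetric algebras of
Bobi\'nski, Hartung and Schr\"oer \cite{BS,BHS}, who also connect this
condition with Jacobian algebras and periodicity. The description of torsion
classes by ideals in Section~\ref{sec:finite} has a model in Mizuno's work on
preprojective algebras \cite{Mi}. Part (iii) and the last sentence of part (iv)
of Theorem~\ref{th:main2} use the classification of crystallographic
arrangements \cite{Cu,CH,CL}. The other statements do not.

Our results are not a complete classification. We do not determine the
relations of balanced algebras, nor which crystallographic arrangements of rank
$2$ or $3$ occur. We also do not settle the periodicity conjecture for
symmetric algebras in general: Theorem~\ref{th:main4}(ii) needs period $4$, a
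non-singular Cartan matrix and positive characteristic.

Section~\ref{sec:torsion} collects the results from $\tau$-tilting theory that
we use. Section~\ref{sec:balanced} relates periodicity to the form
$\langle-,-\rangle$ and proves Theorem~\ref{th:main3}.
Theorems~\ref{th:main1}, \ref{th:main2} and~\ref{th:main4} are proved in
Sections~\ref{sec:finite}, \ref{sec:roots} and~\ref{sec:per}, respectively.
Standard facts on self-injective algebras can be found in \cite{SY}.

\section{Torsion classes, bricks and $g$-vectors}\label{sec:torsion}

We write $D=\Hom_K(-,K)$, and $\tau$ and $\nu$ for the Auslander--Reiten
translation and the Nakayama functor. The standard basis of $\bZ^n$ is
$\ve_1,\dots,\ve_n$, and a dot denotes the standard scalar product.

For a module $M$ define $g(M),g'(M)\in\bZ^n$ by
\[
 g(M)_i=\langle M,S_i\rangle,\qquad g'(M)_i=\langle S_i,M\rangle .
\]
If $P^1\to P^0\to M\to0$ is a minimal projective presentation, then $g(M)_i$ is
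the multiplicity of $P_i$ in $P^0$ minus its multiplicity in $P^1$. Moreover
$g'(M)=g(DM)$, the right side being computed over $A^{\op}$. So $A$ is balanced
if and only if $g=g'$. By \cite[Theorem~1.4]{AR}, for all modules $M,X$ we have
\begin{align*}
 g(M)\cdot\udim X&=\dim\Hom_A(M,X)-\dim\Hom_A(X,\tau M),\\
 g'(M)\cdot\udim X&=\dim\Hom_A(X,M)-\dim\Hom_A(\tau^{-1}M,X).
\end{align*}
Taking $X=M$, we see that over a balanced algebra
\begin{equation}\label{eq:Esym}
 \dim\Hom_A(M,\tau M)=\dim\Hom_A(\tau^{-1}M,M).
\end{equation}

A \emph{$\tau$-rigid pair} $(M,P)$ consists of a module $M$ and a projective
module $P$ with $\Hom_A(M,\tau M)=0=\Hom_A(P,M)$. Its $g$-vector is
$g(M)-g(P)$. Its \emph{cone} in $\bR^n$ is spanned by the vectors $g(X)$ and
$-g(Y)$, for the indecomposable summands $X$ of $M$ and $Y$ of $P$. Let $|M|$
be the number of non-isomorphic indecomposable summands of $M$. A basic
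$\tau$-rigid pair with $|M|+|P|=n$ is a \emph{support $\tau$-tilting pair}.
Two such pairs are \emph{mutations} of each other if they differ in exactly one
summand. We write $\Fac M$ for the category of quotients of finite direct sums
of copies of $M$. The next two propositions are from \cite{AIR} and \cite{DIJ}.

\begin{proposition}\label{prop:air}
Let $A$ be an algebra.
\begin{enumerate}[(i)]
\item A $\tau$-rigid pair is determined up to isomorphism by its $g$-vector.
The cones of $\tau$-rigid pairs form a fan $\Sigma(A)$, the
\emph{$g$-vector fan}. Its maximal cones are those of the support
$\tau$-tilting pairs, and each of them is spanned by a basis of $\bZ^n$.
\item The map $(M,P)\mapsto\Fac M$ is a bijection from support $\tau$-tilting
pairs to functorially finite torsion classes. Each such pair has $n$ mutations.
If $\cT\subsetneq\Fac M$ is a functorially finite torsion class, then some
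mutation $(M',P')$ satisfies $\cT\subseteq\Fac M'\subsetneq\Fac M$.
\item Taking $H^0$, together with the shifted projective summands, is a
bijection from two-term presilting complexes in $K^b(\proj A)$ to $\tau$-rigid
pairs. It sends the class in the Grothendieck group to the $g$-vector, and the
order on silting complexes to inclusion of torsion classes. The two terms of a
minimal two-term presilting complex have no common non-zero summand.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:dij}
An algebra $A$ has finitely many bricks if and only if it has finitely many
support $\tau$-tilting pairs. In this case the cones of $\Sigma(A)$ cover
$\bR^n$, and $X\mapsto X/\rad_{\End_A(X)}X$ is a bijection from indecomposable
$\tau$-rigid modules to bricks.
\end{proposition}

For $\theta\in\bR^n$, a module $X$ is \emph{$\theta$-semistable} if
$\theta\cdot\udim X=0$ and $\theta\cdot\udim Y\leq0$ for all submodules $Y$ of
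$X$. These modules form a subcategory $\cW_\theta$ which is closed under
kernels, cokernels and extensions. Its simple objects are bricks. We put
\[
 Z(A)=\{\theta\in\bR^n\mid \cW_\theta\neq0\}.
\]

\begin{proposition}[\cite{Ja,BST,Yu}]\label{prop:semistable}
Let $\theta$ lie in the relative interior of the cone of a $\tau$-rigid pair
$(M,P)$. Then $\cW_\theta$ is equivalent to $\mod\La$ for an algebra $\La$ with
$n-|M|-|P|$ simple modules.
\end{proposition}

So if $A$ has finitely many bricks, then $Z(A)$ is the union of the non-maximal
cones of $\Sigma(A)$.

\begin{proposition}[\cite{As,DIRRT,Tr}]\label{prop:label}
Assume that $A$ has finitely many bricks. Let $\cT\subsetneq\cT'$ be the
torsion classes of two support $\tau$-tilting pairs which are mutations of each
other. Then the modules $X\in\cT'$ with $\Hom_A(\cT,X)=0$ are precisely the
modules filtered by a single brick $B$. The vector $\udim B$ is primitive in
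$\bZ^n$, it is orthogonal to the common facet of the two cones, and it is
positive on the interior of the cone belonging to $\cT'$. Every brick arises in
this way.
\end{proposition}

We also need the following theorem of Green, Snashall and Solberg
\cite[Theorem~1.4]{GSS}.

\begin{theorem}\label{th:gss}
Let $A$ be a connected algebra with $\Omega^4(S_i)\cong S_i$ for all $i$. Then
$\Omega^4_{A^e}(A)\cong{}_1A_\sigma$ for an automorphism $\sigma$ of $A$ such
that the twist $M\mapsto M_\sigma$ fixes every simple module up to isomorphism.
\end{theorem}

In particular, $\Omega^4$ and $(-)_\sigma$ are then isomorphic functors on the
stable module category.

\section{Balanced algebras}\label{sec:balanced}

For modules $M,N$ over a self-injective algebra and $k\in\bZ$, let
$h^k(M,N)=\dim\uHom_A(\Omega^kM,N)$, and put
\[
 \chi(M,N)=h^{-2}(M,N)-h^{-1}(M,N)+h^0(M,N)-h^1(M,N).
\]

\begin{lemma}\label{lem:chi}
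Let $A$ be self-injective and let $N$ be a module with $\nu N\cong N$. Then
$\langle M,N\rangle-\langle N,M\rangle=\chi(M,N)$ for every module $M$.
\end{lemma}

\begin{proof}
The Auslander--Reiten formula gives
$\uHom_A(X,Y)\cong D\uHom_A(Y,\Omega\nu X)$. Hence
\[
 h^{-1}(M,N)=h^0(N,\nu M)=h^0(N,M),\qquad
 h^{-2}(M,N)=h^1(N,\nu M)=h^1(N,M).
\]
Let $p(M,N)$ be the dimension of the space of maps $M\to N$ which factor
through a projective module. It remains to show that $p(M,N)=p(N,M)$.

Choose maps $u:P\to I$ and $v:P'\to I'$ between projective modules, with images
$M$ and $N$, respectively. A map $M\to N$ factors through a projective module
exactly when it is a composite $M\hookrightarrow I\to P'\twoheadrightarrow N$.
So $p(M,N)$ is the rank of
\[
 \Hom_A(I,P')\to\Hom_A(P,I'),\qquad f\mapsto vfu .
\]
For projective $P$ there is a natural isomorphism
$D\Hom_A(P,X)\cong\Hom_A(X,\nu P)$. It identifies the transpose of this map
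with
\[
 \Hom_A(I',\nu P)\to\Hom_A(P',\nu I),\qquad f\mapsto\nu(u)fv .
\]
By the same description, the latter map has rank $p(N,\nu M)$. This equals
$p(\nu^{-1}N,M)=p(N,M)$.
\end{proof}

\begin{definition}
A module $N$ is \emph{invariant} if $\Phi N\cong N$ for every $K$-linear
autoequivalence $\Phi$ of $\mod A$ which fixes all simple modules up to
isomorphism.
\end{definition}

Such a functor $\Phi$ preserves $\tau$-rigidity and $g$-vectors. Hence every
$\tau$-rigid module is invariant, by Proposition~\ref{prop:air}(i).

\begin{proposition}\label{prop:form}
Let $A$ be connected and weakly symmetric, with $\Omega^4(S_i)\cong S_i$ for
all $i$. For every module $M$ and every invariant module $N$ we have
\[
 \langle M,N\rangle-\langle N,M\rangle
 =\sum_{i,j}(a_{ji}-a_{ij})\,[M:S_i]\,[N:S_j].
\]
\end{proposition}

\begin{proof}
Both $\nu$ and the twist of Theorem~\ref{th:gss} fix the simple modules. So
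$\nu N\cong N$, and $\Omega^4N\cong N$ in the stable category. By
Lemma~\ref{lem:chi} the left side equals $\chi(M,N)$.

A short exact sequence in the first variable gives a long exact sequence of the
spaces $\uHom_A(\Omega^k(-),N)$. Since $\Omega^4N\cong N$, the ranks of its
maps are periodic in $k$ with period $4$. Therefore $\chi(-,N)$ is additive on
short exact sequences. In the same way $\chi(S_i,-)$ is additive. It follows
that $\chi(M,N)=\sum_{i,j}[M:S_i][N:S_j]\,\chi(S_i,S_j)$. Finally,
$\chi(S_i,S_j)=a_{ji}-a_{ij}$ by Lemma~\ref{lem:chi}.
\end{proof}

\begin{proposition}\label{prop:easy}
In Theorem~\ref{th:main1}, statement {\rm(i)} implies {\rm(ii)}, and {\rm(ii)}
is equivalent to {\rm(iv)}.
\end{proposition}

\begin{proof}
Assume that $A$ is weakly symmetric and $\Omega^4(S_i)\cong S_i$. We splice the
minimal projective presentation of $S_i$ with its minimal injective
copresentation, along $\Omega^2(S_i)\cong\Omega^{-2}(S_i)$. This gives the
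beginning of a minimal projective resolution
\begin{equation}\label{eq:res}
 0\to S_i\to P_i\to\bigoplus_jP_j^{a_{ji}}\to\bigoplus_jP_j^{a_{ij}}
 \to P_i\to S_i\to0 .
\end{equation}
Thus $\sum_j(a_{ij}-a_{ji})\udim P_j=0$, and (i) implies (ii). Simple modules
are invariant, so (ii) implies (iv) by Proposition~\ref{prop:form}.

Now let $A$ be balanced. Taking $M$ simple in the definition, we see that $Q_A$
is symmetric. By \eqref{eq:Esym} we have $\Hom_A(\tau^{-1}P_i,P_i)=0$. So
$DP_i$ is a $\tau$-rigid $A^{\op}$-module, with $g$-vector
$g'(P_i)=g(P_i)=\ve_i$. The projective $A^{\op}$-module $DI_i$ has the same
$g$-vector. Hence $P_i\cong I_i$ by Proposition~\ref{prop:air}(i), and $A$ is
weakly symmetric. No simple module is projective, because $A$ is connected and
not simple.

Lemma~\ref{lem:chi} now gives $\chi(\Omega^2S_i,S_j)=0$, that is,
\[
 \sum_{k=0}^3(-1)^kh^k(S_i,S_j)=0\qquad\text{for all }i,j.
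\]
Here $h^k(S_i,S_j)$ is the multiplicity of $P_j$ in the $k$th term of the
minimal projective resolution of $S_i$. So the alternating sum of the dimension
vectors of the first four terms is zero. Therefore $\Omega^4(S_i)$ has the
dimension vector of $S_i$, and is isomorphic to $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main3}]
(i) Palu \cite[Section~3]{Pa} proved that, over such an algebra,
$\langle M,N\rangle-\langle N,M\rangle$ is a bilinear function of $\udim M$ and
$\udim N$. Its value on $(S_i,S_j)$ is $a_{ji}-a_{ij}=0$, so it vanishes.
Finite-dimensional Jacobian algebras are endomorphism algebras of this kind by
\cite{Am}.

(ii) The category $\mod A$ is a full subcategory of $\mod\La$ closed under
submodules, quotients and extensions. So $\langle-,-\rangle$ is the same over
$A$ and over $\La$, and $Q_A$ is a full subquiver of $Q_\La$. Apply
Proposition~\ref{prop:form} to $\La$, with $M$ an $A$-module and $N$ a simple
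$A$-module. The right side vanishes because $Q_A$ is symmetric.
\end{proof}

\section{Finiteness of the number of bricks}\label{sec:finite}

For a torsion class $\cT$ and a module $M$, let $tM$ be the largest submodule
of $M$ lying in $\cT$, and let $fM=M/tM$. We write $\cT^\perp$ for the
torsion-free class. For a second torsion class $\cT'$ we use $t'$ and $f'$.

The following lemma is the key step. It says that the torsion-free quotient of
the regular module detects every torsion-free module.

\begin{lemma}\label{lem:key}
Let $A$ satisfy {\rm(ii)} of Theorem~\ref{th:main1}, and let $\cT$ be a
functorially finite torsion class. Then for every $X\in\cT^\perp$ and every $i$
we have
\[
 \langle X,fP_i\rangle=\langle fP_i,X\rangle=[X:S_i].
\]
In particular, $\Hom_A(X,fA)\neq0$ if $X\neq0$.
\end{lemma}

\begin{proof}
We have $\cT=\Fac M$ for a $\tau$-rigid, hence invariant, module $M$. So an
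autoequivalence $\Phi$ fixing the simple modules preserves $\cT$, and
$\Phi(fP_i)\cong f(\Phi P_i)\cong fP_i$. Thus $fP_i$ is invariant, and the
first equality follows from Proposition~\ref{prop:form}.

Next apply $\Hom_A(-,X)$ to $0\to tP_i\to P_i\to fP_i\to0$. Since
$\Hom_A(tP_i,X)=0$, we obtain $\Hom_A(fP_i,X)\cong\Hom_A(P_i,X)$ and
$\Ext^1_A(fP_i,X)=0$. This is the second equality. The last statement holds
because $\dim\Hom_A(X,fP_i)\geq\langle X,fP_i\rangle$.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $A$ satisfy {\rm(ii)} of Theorem~\ref{th:main1}, and let
$\cT\subsetneq\cT'$ be functorially finite torsion classes. Then
$tA\subsetneq t'A$.
\end{corollary}

\begin{proof}
Choose $Y\in\cT'$ with $Y\notin\cT$. Then $X=fY$ is a non-zero module in
$\cT'\cap\cT^\perp$. By Lemma~\ref{lem:key} there is a non-zero map
$X\to A/tA$. Its image lies in $\cT'$. The preimage of this image in $A$ is an
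extension of it by $tA$, so it also lies in $\cT'$. Hence this preimage is
contained in $t'A$, and it is strictly larger than $tA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
By Proposition~\ref{prop:easy}, it remains to show that (ii) implies (iii) and
that (iii) implies (i).

Assume (ii). By Corollary~\ref{cor:strict}, a strictly descending chain of
functorially finite torsion classes has at most $\dim A$ steps. By
Proposition~\ref{prop:air}(ii), every support $\tau$-tilting pair is therefore
reached from $(A,0)$ by at most $\dim A$ mutations. Each pair has $n$
mutations, so there are finitely many pairs. Now (iii) follows from
Proposition~\ref{prop:dij}.

The other implication is a standard argument. Assume (iii), and let
$0\neq x\in\bZ^n$. By Propositions~\ref{prop:air} and~\ref{prop:dij}, $x$ is
the class of a two-term presilting complex $T$. Since $A$ is weakly symmetric,
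$\nu T$ is a two-term presilting complex with the same class, so
$\nu T\cong T$. Hence $\Hom(T,T[-1])\cong D\Hom(T,\nu T[1])=0$, and
\[
 x^tC_Ax=\sum_k(-1)^k\dim\Hom(T,T[k])=\dim\End(T)>0 .
\]
Therefore $C_A$ is non-singular.
\end{proof}

\begin{corollary}\label{cor:bricks}
Let $A$ be an algebra as in Theorem~\ref{th:main1}. Then
$\langle M,B\rangle=\langle B,M\rangle$ for every module $M$ and every brick
$B$. Moreover, each category $\cW_\theta\neq0$ is equivalent to $\mod\La$ for a
balanced algebra $\La$ with finitely many bricks.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dij} we have $B\cong X/\rad_{\End_A(X)}X$ for a
$\tau$-rigid module $X$. So $B$ is invariant, and Proposition~\ref{prop:form}
gives the first statement.

Every $\theta$ lies in a cone of $\Sigma(A)$, so Proposition~\ref{prop:semistable}
provides $\La$. The subcategory $\cW_\theta$ is full and closed under kernels,
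cokernels and extensions. Hence the equivalence preserves $\Hom$ and $\Ext^1$.
Bricks over $\La$, in particular the simple $\La$-modules, correspond to bricks
over $A$. The second statement follows.
\end{proof}

\section{The root system}\label{sec:roots}

We first show that $Z(A)$ is symmetric about each of its points, near that
point. This will force it to be a union of hyperplanes.

\begin{lemma}\label{lem:central}
Let $\La$ be a balanced algebra with finitely many bricks, not necessarily
connected. Then $Z(\La)=-Z(\La)$.
\end{lemma}

\begin{proof}
Let $(M,P)$ be a $\tau$-rigid pair. By \eqref{eq:Esym}, $DM$ is a $\tau$-rigid
$\La^{\op}$-module, and it has the same composition factors as $M$. So
$(DM,\Hom_\La(P,\La))$ is a $\tau$-rigid pair over $\La^{\op}$. It has the same
cone as $(M,P)$, because $g(DX)=g'(X)=g(X)$ for every summand $X$ of $M$.
Hence every non-maximal cone of $\Sigma(\La)$ is a non-maximal cone of
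$\Sigma(\La^{\op})$, and $Z(\La)\subseteq Z(\La^{\op})$.

The duality $D$ interchanges submodules and quotients, so
$Z(\La^{\op})=-Z(\La)$. Thus $Z(\La)\subseteq-Z(\La)$, which implies equality.
\end{proof}

For the rest of this section, $A$ is an algebra as in Theorem~\ref{th:main1}.

\begin{lemma}\label{lem:local}
Let $\theta\in Z(A)$. For all sufficiently small $\eta\in\bR^n$, we have
$\theta+\eta\in Z(A)$ if and only if $\theta-\eta\in Z(A)$.
\end{lemma}

\begin{proof}
Write $\cW_\theta\simeq\mod\La$ as in Corollary~\ref{cor:bricks}, and let
$B_1,\dots,B_m$ be the simple objects of $\cW_\theta$. For $\eta\in\bR^n$ put
$\bar\eta=(\eta\cdot\udim B_j)_j\in\bR^m$.

There are finitely many bricks, and their submodules have finitely many
dimension vectors $y$. Take $\eta$ so small that $(\theta+\eta)\cdot y$ has the
sign of $\theta\cdot y$ whenever $\theta\cdot y\neq0$. Then a brick outside
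$\cW_\theta$ is not $(\theta+\eta)$-semistable. A brick $B\in\cW_\theta$ is
$(\theta+\eta)$-semistable if and only if $\eta\cdot\udim B=0$ and
$\eta\cdot\udim Y\leq0$ for all submodules $Y$ with $\theta\cdot\udim Y=0$.
These submodules are exactly the subobjects of $B$ in $\cW_\theta$. So the
condition says that $B$ is $\bar\eta$-semistable as a $\La$-module.

A non-zero category of semistable modules contains a brick. Therefore
$\theta+\eta\in Z(A)$ if and only if $\bar\eta\in Z(\La)$. The same holds for
$-\eta$, and Lemma~\ref{lem:central} completes the proof.
\end{proof}

\begin{proposition}\label{prop:hyper}
We have $Z(A)=\bigcup_{\beta\in R_+}\beta^\perp$.
\end{proposition}

\begin{proof}
The set $Z(A)$ is the union of the cones of $\Sigma(A)$ of dimension $n-1$. By
Proposition~\ref{prop:label}, their linear spans are precisely the hyperplanes
$\beta^\perp$ with $\beta\in R_+$. Let $F$ be such a cone, with span $H$. We
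must show that $H\subseteq Z(A)$. This is clear if $n=1$.

Otherwise, choose $\theta_0$ in the relative interior of $F$, and a line
$L\subseteq H$ through $\theta_0$. Then $L\cap Z(A)$ is a finite union of
closed intervals. Its component containing $\theta_0$ has positive length. By
Lemma~\ref{lem:local}, this component cannot have an end point. Hence
$L\subseteq Z(A)$, and these lines cover $H$.
\end{proof}

We recall the notion introduced by Cuntz \cite{Cu}. Let
$R\subset\bR^n\setminus\{0\}$ be a finite set with $R\cap\bR\beta=\{\pm\beta\}$
for all $\beta\in R$. Suppose that all chambers of the arrangement
$\{\beta^\perp\mid\beta\in R\}$ are simplicial cones. The \emph{simple roots}
of a chamber are the $n$ elements of $R$ which define its walls and are
positive on it. The arrangement is \emph{crystallographic} if, for every
chamber, each element of $R$ is an integral combination of the simple roots of
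that chamber. It is \emph{irreducible} if it is not a product of two
arrangements of positive rank. The \emph{restriction} of an arrangement to an
intersection $X$ of some of its hyperplanes consists of the subspaces $H\cap X$
with $X\not\subseteq H$.

For $0\leq k\leq n$, let $\bD_n^k$ be the arrangement in $\bR^n$ formed by the
hyperplanes $x_i=\pm x_j$ for $i<j$, and $x_i=0$ for $i\leq k$. The following
theorem is due to Cuntz and Heckenberger \cite{CH,Cu}. For the comparison of
their list with restrictions of Weyl arrangements, see \cite{CL}.

\begin{theorem}\label{th:cuntz}
An irreducible crystallographic arrangement of rank $n\geq3$ is linearly
isomorphic to the Coxeter arrangement of type $\bA_n$, to some $\bD_n^k$, or to
one of $74$ sporadic arrangements, all of rank at most $8$. If $n\geq4$, it is
a restriction of a Coxeter arrangement of type $\bA$, $\bD$ or $\bE$.
\end{theorem}

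\begin{proof}[Proof of Theorem~\ref{th:main2}]
(i) Put $R=R_+\cup(-R_+)$. Its elements are primitive, by
Proposition~\ref{prop:label}. By Proposition~\ref{prop:hyper}, the chambers of
the arrangement are the interiors of the maximal cones of $\Sigma(A)$. Each of
these cones is spanned by a basis of $\bZ^n$. The dual basis consists of
primitive normal vectors of the walls, so it is the set of simple roots of the
chamber. Hence the arrangement is crystallographic.

The cone of $(A,0)$ is the positive orthant. Its simple roots are the $\ve_i$,
and the roots which are positive on it form $R_+$. For $i\neq j$, the following
conditions are equivalent: there is an arrow between $i$ and $j$; the vector
$\ve_i+\ve_j$ lies in $R_+$; some element of $R_+$ has support $\{i,j\}$.
Indeed, an arrow gives a non-split extension of two simple modules, which is a
brick, and the support of a brick is connected. If the arrangement were a
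product, the $\ve_i$ would be divided into two non-empty sets such that no root
involves both. This is impossible because $Q_A$ is connected.

\smallskip

(ii) For a functorially finite torsion class $\cT$, define the matrix $F^\cT$
by $F^\cT_{ij}=[fP_i:S_j]$. Lemma~\ref{lem:key} with $X=fP_j$ gives
\[
 [fP_j:S_i]=\langle fP_i,fP_j\rangle=\langle fP_j,fP_i\rangle=[fP_i:S_j].
\]
So $F^\cT$ is symmetric. Clearly $F^{\mod A}=0$ and $F^{0}=C_A$.

Let $\cT\subsetneq\cT'$ be related by mutation, with brick $B$ as in
Proposition~\ref{prop:label}, and put $\beta=\udim B$. The kernel $t'P_i/tP_i$
of $fP_i\to f'P_i$ lies in $\cT'\cap\cT^\perp$. So it is filtered by some
number $m_i$ of copies of $B$. With $m=(m_i)_i$ we get
\[
 F^\cT-F^{\cT'}=m\beta^t .
\]
This matrix is symmetric, and it is non-zero by Corollary~\ref{cor:strict}.
Hence $m=d\beta$ for a rational number $d>0$. As $\beta$ is primitive, $d$ is
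an integer.

Now choose a descending chain of mutations from $\mod A$ to $0$. It leads from
the positive orthant to the negative orthant. Each step crosses one hyperplane
$\beta^\perp$, from the positive side of $\beta$ to the negative side. So every
$\beta\in R_+$ occurs exactly once. Adding up the differences of the matrices
$F^\cT$ gives the formula. It shows that $C_A$ is positive definite, since
$R_+$ contains the $\ve_i$.

\smallskip

(iii) This follows from (i) and Theorem~\ref{th:cuntz}.

\smallskip

(iv) If $a_{ij}\geq2$ for some $i\neq j$, then the Kronecker algebra is a
quotient of $A$, and $A$ has infinitely many bricks. So $a_{ij}=a_{ji}\leq1$.
By the proof of (i), the value is $1$ exactly for the edges of $\Delta$.

Let $\ell=a_{ii}\geq1$, and let $e_i$ be the idempotent of the vertex $i$. By
\eqref{eq:res} we have $\dim\Ext^2_A(S_i,S_i)=\ell$. So a minimal presentation
of $A$, as a quotient of the complete path algebra, has $\ell$ relations from
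$i$ to $i$. Hence the local algebra $A/A(1-e_i)A$ has a presentation with
$\ell$ generators and $\ell$ relations in the square of the arrow ideal. It is
finite-dimensional, so the Golod--Shafarevich inequality \cite{Vi} gives
$\ell>\ell^2/4$. Thus $\ell\leq3$.

Finally let $n\geq9$, so that the arrangement is $\bA_n$ or $\bD_n^k$. The
vertices of $\Delta$ correspond to the walls of one chamber. By the proof of
(i), two of them are joined if and only if the intersection of the two walls
lies in a third hyperplane. In type $\bA_n$ this gives a path. For $\bD_n^k$ we
may permute the coordinates and change signs so that
$x_1>\dots>x_{n-1}>|x_n|$ on the chamber. There are two cases.

If $x_n=0$ belongs to the arrangement, we may also assume $x_n>0$. The walls
are given by $x_1-x_2,\dots,x_{n-1}-x_n,x_n$, and $\Delta$ is a path.

Otherwise the walls are given by $x_1-x_2,\dots,x_{n-1}-x_n,x_{n-1}+x_n$. Then
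$\Delta$ is the graph $\bD_n$, with an additional edge between the last two
vertices precisely when $x_{n-1}=0$ belongs to the arrangement.
\end{proof}

\begin{example}
Let $K$ have characteristic $2$, and let $A$ be the group algebra of
$\operatorname{SL}_2(\mathbb F_3)$. This is an algebra of quaternion type. Its
quiver is the double of a triangle, and $C_A$ has diagonal entries $4$ and all
other entries $2$, see \cite{E3}. Already $A/\rad^2A$ has bricks with the seven
dimension vectors
\[
 \ve_i,\qquad \ve_i+\ve_j\ \ (i<j),\qquad \ve_1+\ve_2+\ve_3 .
\]
The sum of the corresponding matrices $\beta\beta^t$ equals $C_A$. By
Theorem~\ref{th:main2}(ii) there are no further roots, and all $d_\beta$ are
equal to $1$. The seven roots are the rows of the decomposition matrix of $A$.
\end{example}

\section{Derived equivalences and periodicity}\label{sec:per}

In this section $A$ is a symmetric algebra as in Theorem~\ref{th:main1}, and
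$\sigma$ is the automorphism given by Theorem~\ref{th:gss}.

Silting complexes over $A$ are tilting complexes. The algebra is
\emph{tilting-discrete} if, for every $l\geq1$, there are only finitely many
basic tilting complexes between $A$ and $A[l]$ in the silting order. We use the
following criterion of Aihara and Mizuno \cite{AM}. Suppose that $\End(T)$ has
finitely many support $\tau$-tilting pairs for each $T$ obtained from $A$ by
iterated irreducible left mutation. Then $A$ is tilting-discrete, and any two
basic tilting complexes are connected by irreducible mutations.

\begin{lemma}\label{lem:mutation}
Let $T=T_1\oplus\dots\oplus T_n$ be a basic two-term tilting complex over $A$,
with all $T_j$ indecomposable. Then $B=\End(T)$ is symmetric and balanced. If
$T$ is an irreducible left mutation of $A$, then $A$ and $B$ have linearly
isomorphic arrangements.
\end{lemma}

\begin{proof}
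The algebra $B$ is connected and symmetric \cite{Ri2}, and $\det C_B=\det C_A$.
Under the derived equivalence, the $i$th simple $B$-module corresponds to a
complex $X_i$ of $A$-modules. This complex is characterized by the property
that $\Hom(T_j,X_i[k])$ is $K$ for $(j,k)=(i,0)$ and zero otherwise. By
Proposition~\ref{prop:air} we have $(T_j)_\sigma\cong T_j$ for all $j$, and
hence $(X_i)_\sigma\cong X_i$.

The quotient $D^b(\mod A)/K^b(\proj A)$ is the stable module category of $A$
\cite{Ri1}. There we obtain $X_i[-4]\cong(X_i)_\sigma\cong X_i$. So every simple
$B$-module $S$ satisfies $\Omega^4(S)\cong S$, and $B$ is balanced by
Theorem~\ref{th:main1}.

Now let $T$ be the left mutation of $A$ at $P_k$. Its torsion class consists of
the modules without $S_k$ in the top. We identify the Grothendieck groups of
$K^b(\proj A)$ and $K^b(\proj B)$. Let $U$ be a two-term tilting complex over
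$A$ whose cone lies in the half-space $H=\{\theta\mid\theta_k\leq0\}$. By
Proposition~\ref{prop:air}(iii), $P_k$ does not occur in degree zero of $U$.
Hence
\[
 T\geq U\geq A[1]\geq T[1],
\]
so $U$ is a two-term tilting complex over $B$ as well. The cones of these
complexes $U$ cover $H$, because the boundary of $H$ belongs to the arrangement
of $A$. Therefore $Z(A)\cap H=Z(B)\cap H$. Both sets are stable under
$\theta\mapsto-\theta$, and so $Z(A)=Z(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main4}\,{\rm(i)}]
By Lemma~\ref{lem:mutation} and induction, the endomorphism algebra of an
iterated left mutation of $A$ is symmetric and balanced. It has finitely many
bricks by Theorem~\ref{th:main1}, so the criterion of Aihara and Mizuno
applies. An irreducible right mutation is a shift of a two-term tilting
complex, and it is inverse to a left mutation. Hence the remaining statements
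also follow from Lemma~\ref{lem:mutation} by induction.
\end{proof}

To prove periodicity we must show that a power of $\sigma$ is inner. We fix
primitive orthogonal idempotents $e_1,\dots,e_n$ with $P_i=e_iA$. Let $G$ be
the linear algebraic group of automorphisms of $A$ which fix every $e_i$. After
composing $\sigma$ with an inner automorphism, we may assume that
$\sigma\in G$.

The group $G$ acts trivially on $A/\rad A$, so it acts rationally on the spaces
$\Ext^k_A(S_i,S_j)$. By \eqref{eq:res}, the spaces $\Ext^3_A(S_i,S_i)$ and
$\Ext^4_A(S_i,S_i)$ are one-dimensional.

\begin{lemma}\label{lem:sign}
The automorphism $\sigma$ acts by $\pm1$ on each of $\Ext^3_A(S_i,S_i)$ and
$\Ext^4_A(S_i,S_i)$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus_{k\in\bZ}E^k$ be the Tate extension algebra of $S_i$, where
$E^k=\uHom_A(\Omega^kS_i,S_i)$. The bimodule isomorphism of
Theorem~\ref{th:gss} induces an isomorphism of functors
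$\Omega^4\to(-)_\sigma$ on the stable category. It commutes with $\Omega$ up to
sign, since it comes from a map of bimodules. Its value at
$S_i=(S_i)_\sigma$ is an invertible element $x\in E^4$. Naturality says that
the twist by $\sigma$ sends a homogeneous element $y\in E$ to $\pm xyx^{-1}$.
In particular, it sends $x$ to $\pm x$.

Since $A$ is symmetric, Tate duality gives a linear isomorphism
$\tr:E^{-1}\to K$ with $\tr(uv)=\pm\tr(vu)$ whenever $u,v$ are homogeneous and
their degrees add up to $-1$, see \cite[Section~2]{Li}. For $y\in E^{-1}$ we
get $\tr(xyx^{-1})=\pm\tr(y)$, and so $xyx^{-1}=\pm y$. The claim follows
because $E^3=xE^{-1}$.
\end{proof}

A homomorphism $\lambda:K^*\to G$ of algebraic groups defines a $\bZ$-grading
of $A$ in which the $e_i$ have degree zero.

\begin{proposition}\label{prop:torus}
Suppose that $\lambda(K^*)$ acts trivially on $\Ext^3_A(S_i,S_i)$ and on
$\Ext^4_A(S_i,S_i)$ for all $i$. Then $\lambda(K^*)$ consists of inner
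automorphisms.
\end{proposition}

\begin{proof}
We choose homogeneous representatives for the arrows of $Q_A$. Let $a_{ij}^d$
be the number of arrows from $i$ to $j$ of degree $d$. Let $P_j\langle d\rangle$
denote $P_j$ with its generator in degree $d$, and place $S_i$ in degree zero.
The hypothesis says that, in the graded version of \eqref{eq:res}, both copies
of $P_i$ are generated in degree zero and both copies of $S_i$ lie in degree
zero. In particular, $\soc P_i$ lies in degree zero for all $i$. So the graded
resolution is
\[
 0\to S_i\to P_i\to\bigoplus_{j,d}P_j\langle d\rangle^{a_{ji}^{-d}}
 \to\bigoplus_{j,d}P_j\langle d\rangle^{a_{ij}^{d}}\to P_i\to S_i\to0 .
\]
The graded dimension vectors of the $P_j$ are linearly independent over
$\bZ[z,z^{-1}]$, because their determinant takes the value $\det C_A\neq0$ at
$z=1$. Hence
\begin{equation}\label{eq:graded}
 a_{ij}^d=a_{ji}^{-d}\qquad\text{for all }i,j,d.
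\end{equation}

For $N\geq1$, let $A_N$ be the covering algebra whose modules are the
$\bZ/N\bZ$-graded $A$-modules. Its quiver has vertices $(i,k)$ with
$k\in\bZ/N\bZ$. Each arrow $i\to j$ of degree $d$ gives arrows
$(i,k)\to(j,k+d)$. The graded resolution shows that $A_N$ is weakly symmetric
and that $\Omega^4(S)\cong S$ for all its simple modules. Its quiver is
symmetric by \eqref{eq:graded}. Applying Theorem~\ref{th:main1} to its blocks,
we see that $A_N$ has finitely many bricks.

Suppose that $Q_A$ has an oriented cycle of degree $d\neq0$. We may choose one
which repeats no vertex, say of length $l\geq1$. Take $N=4|d|$. Going four
times round this cycle gives a cycle in the quiver of $A_N$ with $4l$ distinct
vertices. Consecutive vertices are joined by arrows in both directions, so we
can choose these arrows to alternate. The path algebra of the resulting quiver,
of type $\widetilde{\bA}_{4l-1}$, has radical square zero, and it is a quotient
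of $A_N$. It has infinitely many bricks, a contradiction.

So all oriented cycles have degree zero. Since $Q_A$ is connected and
symmetric, there are integers $k_i$ such that each arrow $i\to j$ has degree
$k_i-k_j$. The idempotents and the arrows generate $A$. Therefore $\lambda(c)$
is conjugation by $\sum_ic^{k_i}e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main4}\,{\rm(ii)}]
Let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition in $G$. Let $H$ be
the Zariski closure of the group generated by $\sigma_s$. Its identity
component $H^\circ$ is a torus.

Consider the characters of $G$ given by the lines $\Ext^3_A(S_i,S_i)$ and
$\Ext^4_A(S_i,S_i)$. They are trivial on $\sigma_u$. By Lemma~\ref{lem:sign},
their squares are trivial on $\sigma_s$, and hence on $H$. So the characters
themselves are trivial on $H^\circ$. A torus is generated by the images of
homomorphisms from $K^*$. By Proposition~\ref{prop:torus}, $H^\circ$ consists
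of inner automorphisms. Thus a power of $\sigma_s$ is inner.

Since $K$ has positive characteristic, the unipotent element $\sigma_u$ has
finite order. Hence $\sigma^m$ is inner for some $m\geq1$, and
\[
 \Omega^{4m}_{A^e}(A)\cong{}_1A_{\sigma^m}\cong A . \qedhere
\]
\end{proof}

In characteristic zero, the same proof shows that a power of $\sigma$ is the
product of an inner automorphism and a unipotent one. We do not know whether
the unipotent factor is always inner.

\end{document}
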